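\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Problem}{Problem}
\newcommand{\Eu}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Totally separable packings and successive cuts in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A packing is totally separable if each pair of its members is separated by a hyperplane that enters no member. Theorems of G.~Fejes T\'oth and L.~Fejes T\'oth, of Kert\'esz, and of Bezdek and L\'angi say that in dimensions two and three, under various hypotheses, such a packing cannot beat a grid of parallelotopes. We show that high dimensions behave differently. The analogue of Kert\'esz's theorem on balls in a cube is false in dimension $256$, and in large dimension $d$ it fails by a factor of at least $d^{d/4-o(d)}$. The planar Oler-type inequality covers all packings that can be taken apart by successive cuts. We prove that every convex body in $\Eu^d$ has a translative packing of this kind with density at least $c^d$, where $c>0$ is absolute. For balls the largest such density lies between $25^{-d}$ and $4^{-d+o(d)}$ for large $d$, whereas the cubic lattice gives only $d^{-d/2+o(d)}$. We also show that the Fejes T\'oth theorem on congruent copies fails in every dimension $d\ge10$.
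\end{abstract}

\section{Introduction}

This paper asks how much of the theory of dense totally separable packings survives when the dimension grows. A packing of convex bodies in $\Eu^d$ is \emph{totally separable} if for any two members some hyperplane separates them and misses the interiors of all members. The model example is a tiling by translates of a parallelotope, with one body in each tile. G.~Fejes T\'oth and L.~Fejes T\'oth \cite{FeFe}, who introduced the notion, proved that no totally separable packing of congruent copies of a centrally symmetric convex domain is denser than the best example of this form. Kert\'esz \cite{Ke} proved that a cube in $\Eu^3$ containing a totally separable packing of $n$ balls of unit diameter has volume at least $n$. Bezdek and L\'angi \cite{BL} settled the case of translates of an arbitrary convex domain. See \cite{BLs} for a survey. We fix some notation before stating their result.

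Let $B$ be the unit ball of $\Eu^d$ centered at the origin $o$, and let $\kappa_d=\vol(B)\le(2\pi e/d)^{d/2}$. For a convex body $K$, put
\[
w_K(u)=\max_{x\in K}u\cdot x-\min_{x\in K}u\cdot x .
\]
This is a norm, and it is the Euclidean norm if $K=\frac12B$. Let $\square(K)$ be a parallelotope of least volume containing $K$. Then
\begin{equation}\label{eq:box}
\frac1{\vol(\square(K))}=\max\{|\det(u_1,\dots,u_d)| : w_K(u_i)\le1\text{ for all }i\}.
\end{equation}
We call $\delta_\square(K)=\vol(K)/\vol(\square(K))$ the \emph{grid density} of $K$. Thus $\delta_\square(B)=\kappa_d2^{-d}\le(\pi e/2d)^{d/2}$. The largest upper density of a totally separable packing of translates of $K$ is denoted by $\delta_{sep}(K)$.

Let $K$ be a convex domain, and let $C$ be the convex hull of the translation vectors of a totally separable packing of $n$ translates of $K$. The analogue of Oler's inequality \cite{Oler} proved in \cite{BL} gives
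\begin{equation}\label{eq:Oler}
n\le\frac{\area(C)}{\area(\square(K))}+\frac{M_K(\bd C)}4+1,
\end{equation}
where $M_K$ is length in the norm with unit ball $\frac12(K-K)$. It follows that $\delta_{sep}(K)=\delta_\square(K)$ in the plane. As is remarked in \cite{BL}, the proof needs only that the packing can be taken apart by successive cuts, each dividing a single piece. Such cuts are often called guillotine cuts. Pach and Tardos \cite{PT} studied how many members of a given packing they can separate; for recent results on fat bodies in a fixed dimension see \cite{dB}.

We know of no published extension of the three theorems above to dimensions $d\ge4$. We show that Kert\'esz's theorem, the theorem on congruent copies, and the density bound for successive cuts all become false in high dimensions.

Section~\ref{s:cube} disproves the higher dimensional form of Kert\'esz's theorem. Section~\ref{s:lower} contains our main result: successive cuts allow density $c^d$ for every convex body. Up to the value of $c$, this is what one can guarantee with no separability condition at all. Section~\ref{s:upper} gives an upper bound for balls, which shows that the cuts do cost an exponential factor. Section~\ref{s:congruent} deals with congruent copies. Finally, Section~\ref{s:grid} proves the sharp bound $\delta_\square(K)$, for all $K$ and $d$, when the separating hyperplanes form a generic multigrid.

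We do not decide whether $\delta_{sep}(K)=\delta_\square(K)$ holds for infinite translative packings in all dimensions. Our results show that this cannot be proved by a bound for successive cuts, nor by a monotone inequality like (\ref{eq:Oler}) that is exact on grids.

\section{On totally separable ball packings in a cube}\label{s:cube}

We begin with a way of expressing separation in terms of translation vectors.

\begin{Definition}
Let $K$ be a convex body. A set $A\subseteq\Eu^d$ is \emph{cut off} from a set $A'\subseteq\Eu^d$ if there is a vector $u\ne o$ such that
\[
u\cdot(x-x')\ge w_K(u)\qquad\text{for all }x\in A,\ x'\in A'.
\]
\end{Definition}

This says exactly that a hyperplane separates $A+K$ from $A'+K$. In particular, if each point of $X$ is cut off from the rest of $X$, then $\{x+K:x\in X\}$ is a totally separable packing. In this section $K=\frac12B$.

\begin{Theorem}\label{thm:cube}
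\begin{enumerate}
\item[(\ref{thm:cube}.1)] In $\Eu^{256}$, a cube of volume less than $2^{130}$ contains a totally separable packing of $2^{131}$ balls of unit diameter.
\item[(\ref{thm:cube}.2)] If $a\sqrt d\ge1$, then a cube of edge length $1+a$ in $\Eu^d$ contains a totally separable packing of at least
\[
\frac1{a\sqrt d}\left(\frac{a\sqrt d}{69}\right)^{d/2}
\]
balls of unit diameter.
\end{enumerate}
\end{Theorem}

\begin{Remark}
For large $d$, the number in (\ref{thm:cube}.2) exceeds the volume of the cube whenever $1\le a\le\sqrt d/300$. For $a=1$ it is $d^{d/4-o(d)}$, while the grid has $2^d$ balls. Inequality (\ref{eq:Oler}) is exact on rectangular grids. In contrast, for large $d$ no bound $|X|\le F(\conv X)$ with $F$ monotone under inclusion can hold for all totally separable ball packings and be exact for $X=\{0,1\}^d$. This may be compared with Hadwiger's counterexample \cite{Ha} to Wills' conjecture on lattice points.
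\end{Remark}

\begin{Remark}
Nasz\'odi and Swanepoel \cite{NS} used spherical and binary codes to construct totally separable packings with many contacts. They also separate each member from all the others by one hyperplane, and the functionals in our proof of (\ref{thm:cube}.1) are the ones they use for $\ell_1$-balls.
\end{Remark}

\begin{proof}
We first prove (\ref{thm:cube}.1). Take the binary BCH code of length $255$ with zeros $\alpha,\alpha^2,\dots,\alpha^{36}$, where $\alpha$ is a primitive element of $\mathbb F_{256}$. Its minimum distance is at least $37$ (see \cite[Chapter 9]{MS}). Since $33\equiv9\cdot2^5$ and $35\equiv25\cdot2^5\pmod{255}$, the exponents lie in the cyclotomic cosets of $1,3,\dots,31$. The coset of $17$ has four elements, so the dimension is at least $255-15\cdot8-4=131$. Adding a parity bit, we obtain $2^{131}$ vectors in $\{0,1\}^{256}$ with pairwise Hamming distances at least $38$.

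Put a center at $\frac8{19}c$ for each such vector $c$. If $c'$ is another one and $u=2c-(1,\dots,1)$, then $u\cdot(c-c')$ is their Hamming distance. Hence
\[
u\cdot\left(\tfrac8{19}c-\tfrac8{19}c'\right)\ge16=|u|,
\]
and each center is cut off from the rest. The balls lie in a cube of edge length $27/19$, and $256\log_2(27/19)=129.78\ldots$

For (\ref{thm:cube}.2) we use the following lemma.

\begin{Lemma}\label{lem:shell}
Let $R$ be a positive integer and let $A\subseteq RB$ be measurable. Then $A$ contains a set $X$ with
\[
|X|\ge\frac{\vol(A)}{R\,\kappa_d\,(4R)^{d/2}}
\]
such that each point of $X$ is cut off from the rest of $X$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:shell}]
For some $r\in\{1,\dots,R\}$, the set $A_r=\{x\in A:r-1<|x|\le r\}$ has volume at least $\vol(A)/R$. Let $X$ be a maximal subset of $A_r$ with pairwise distances at least $2\sqrt r$. The balls of radius $2\sqrt r$ about its points cover $A_r$, which gives the bound on $|X|$. For distinct $x,x'\in X$,
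\[
x\cdot(x-x')=\frac{|x-x'|^2+|x|^2-|x'|^2}2\ge\frac{4r-2r}2\ge|x|>0.\qedhere
\]
\end{proof}

Apply the lemma to $A=[-a/2,a/2]^d$ and $R=\lceil a\sqrt d/2\rceil\le a\sqrt d$. The bound on $\kappa_d$ and the inequality $8\pi e<69$ give (\ref{thm:cube}.2).
\end{proof}

Following \cite{BLr}, call a packing $\{x+\frac12B:x\in X\}$ \emph{$\rho$-separable} if, for each $x\in X$, the members contained in $x+\frac\rho2B$ form a totally separable packing. Let $\delta_{sep}(\rho,B)$ be the largest density of such packings.

\begin{Corollary}
For every positive integer $\rho$ we have $\delta_{sep}(\rho,B)\ge\rho^{-1}(144\rho)^{-d/2}$. In particular, $\delta_{sep}(\rho,B)>\delta_\square(B)$ if $d$ is large and $\rho\le d/700$.
\end{Corollary}

\begin{proof}
Lemma~\ref{lem:shell} with $A=\rho B$ gives a set $X$ of at least $\rho^{-1}(\rho/4)^{d/2}$ points. Let $Y\subseteq\Eu^d$ be a maximal set with pairwise distances at least $3\rho$. It has at least $\kappa_d^{-1}(3\rho)^{-d}$ points per unit volume. Two different sets $y+X$, $y\in Y$, are at distance at least $\rho$. So $Y+X$ is the set of centers of a $\rho$-separable packing with at least the stated density. The last claim follows from $72\pi e<700$.
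\end{proof}

\section{On dense translative packings separable by successive cuts}\label{s:lower}

\begin{Definition}
A packing is \emph{successively separable} if each finite subfamily with at least two members can be split into two non-empty parts by a hyperplane missing the interiors of the members of that subfamily. Let $\delta_{cut}(K)$ denote the largest upper density of a successively separable packing of translates of $K$.
\end{Definition}

A finite packing has this property exactly when successive cuts take it apart without entering a member. Clearly $\delta_\square(K)\le\delta_{sep}(K)\le\delta_{cut}(K)$. In the plane the three numbers are equal, by the remark from \cite{BL} quoted in the Introduction. Our main result is the following.

\begin{Theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following hold for every $d$ and every convex body $K$ in $\Eu^d$.
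\begin{enumerate}
\item[(\ref{thm:lower}.1)] $\delta_{cut}(K)\ge c^d$.
\item[(\ref{thm:lower}.2)] Every packing of $n$ translates of $K$ contains a successively separable packing with at least $c^dn$ members.
\item[(\ref{thm:lower}.3)] For the ball, $\delta_{cut}(B)\ge\frac13e^{-4\sqrt d}(4\sqrt5\,e)^{-d}$, which exceeds $25^{-d}$ for large $d$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Thus $\delta_{cut}(B)/\delta_\square(B)\ge d^{d/2-o(d)}$. Moreover, $\delta_{cut}(B)>2\delta_\square(B)$ for every $d\ge256$. To see this, tile $\Eu^d$ by a grid of boxes $[0,\frac{27}{19}]^{256}\times[0,1]^{d-256}$, and put the centers from (\ref{thm:cube}.1) in each box.
\end{Remark}

\begin{Remark}
The proof removes random half-spaces one after another, in the spirit of the random partitions of \cite{CKR}. Each round locates a point twice as accurately as the previous one, through a Gaussian observation. This resembles the feedback scheme of \cite{SK} and stochastic localization \cite{El}. The losses in the different rounds decrease geometrically as the pieces get larger, which is why the total loss is only exponential in $d$.
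\end{Remark}

\begin{proof}
Write $w=w_K$, and let $\gamma$ be the standard Gaussian measure on $\Eu^d$. Call a family of non-empty sets \emph{splittable} if each finite subfamily with at least two members can be divided into two non-empty parts, with the union of one part cut off from the union of the other. Such a family has the following two properties.

\begin{itemize}
\item[(i)] Its members are disjoint, and choosing one point from each gives the translation vectors of a successively separable packing.
\item[(ii)] If each member is replaced by a splittable family of its subsets, the result is splittable.
\end{itemize}
For (ii), a finite subfamily either lies within one original member or can be split by a cut of the original family.

The next lemma describes one round of cuts.

\begin{Lemma}\label{lem:round}
Let $D$ and $T$ be $o$-symmetric convex bodies, let $s>0$, and put
\[
q=\inf_{x\in D}\int_Te^{-w(s^2x+sz)}\,d\gamma(z).
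\]
Let $\mu$ be a finite Borel measure, and let $A$ be a Borel set contained in a translate of $D$. Then there is a countable splittable family of Borel subsets of $A$, each contained in a translate of $T/s$, whose total measure is at least $q\mu(A)$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We may assume that $A\subseteq D$. Put $\Omega=s^2D+sT$, and choose $L$ greater than $g\cdot x$ for all $g\in\Omega$ and $x\in D$. Let $\varphi$ be the density of the centered Gaussian distribution with covariance $s^2I$. Choose independent random pairs $(g_j,t_j)$, $j=1,2,\dots$, from $\Omega\times(-\infty,L]$ with density $Z^{-1}\varphi(g)e^t$, where $Z$ is the normalizing constant. Almost surely all $g_j$ are non-zero.

Say that a pair $(g,t)$ \emph{hits} $x$ if $t<g\cdot x$. Say that it \emph{captures} $x$ if
\[
t\le g\cdot x-w(g)\qquad\text{and}\qquad g\in s^2x+sT.
\]
A pair with $g\ne o$ that captures $x$ also hits it. Let $A_j$ be the set of points of $A$ that are captured by the $j$th pair and hit by no earlier pair. Then $A_j\subseteq s^{-2}g_j+T/s$. If $x\in A_j$ and $x'\in A_k$ with $k>j$, then
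\[
g_j\cdot x-w(g_j)\ge t_j\ge g_j\cdot x'.
\]
Thus $A_j$ is cut off from the union of the later sets, and the non-empty sets $A_j$ form a splittable family.

Fix $x\in A$. We have $\varphi(g)e^{g\cdot x}=e^{s^2|x|^2/2}\varphi(g-s^2x)$. Integrating first in $t$, we find that one pair hits $x$ with probability
\[
Z^{-1}\int_\Omega\varphi(g)e^{g\cdot x}\,dg\le Z^{-1}e^{s^2|x|^2/2},
\]
and captures $x$ with probability
\[
Z^{-1}\int_{s^2x+sT}\varphi(g)e^{g\cdot x-w(g)}\,dg
=Z^{-1}e^{s^2|x|^2/2}\int_Te^{-w(s^2x+sz)}\,d\gamma(z).
\]
The point $x$ belongs to some $A_j$ exactly when the first pair that hits it captures it. The probability of this is the second probability divided by the first, so it is at least $q$. By Fubini's theorem, some outcome satisfies $\sum_j\mu(A_j)\ge q\mu(A)$.
\end{proof}

We now iterate the construction.

\begin{Lemma}\label{lem:iterate}
Let $T_0,T_1,\dots$ be $o$-symmetric convex bodies containing a common neighborhood of $o$. Let $s>0$, and put
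\[
q_k=\inf_{x\in2T_{k+1}}\int_{T_k}e^{-2^{-k}s\,w(x+z)}\,d\gamma(z),\qquad q=\prod_{k=0}^\infty q_k.
\]
Then for every bounded Borel set $A$ and every finite Borel measure $\mu$ there is a countable splittable family of Borel subsets of $A$, each contained in a translate of $T_0/s$, with total measure at least $q\mu(A)$. Moreover,
\begin{equation}\label{eq:density}
\delta_{cut}(K)\ge q\,\frac{\vol(K)}{\vol(T_0/s)}.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:iterate}]
Put $s_k=2^{-k}s$, and choose $m$ so large that $A\subseteq T_{m+1}/s_{m+1}$. For $k=m,m-1,\dots,0$ in turn, apply Lemma~\ref{lem:round} to each current set with
\[
D=T_{k+1}/s_{k+1}=2T_{k+1}/s_k,\qquad T=T_k,
\]
and with $s_k$ in place of $s$. This round keeps at least the fraction $q_k\le1$ of the measure. By (ii), the final family is splittable. This proves the first claim.

Now let $A$ be a cube of edge length $\ell$ with edges parallel to the axes, and let $\mu$ be volume on $A$. The family has at least $q\ell^d/\vol(T_0/s)$ members. The translates of $A$ by the lattice $(\ell+\diam K)\Z^d$ form a splittable family. Copy the construction into each of them, use (ii) and (i), and let $\ell\to\infty$. This gives (\ref{eq:density}).
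\end{proof}

It remains to choose the bodies $T_k$. Put $r_k=\sqrt d+k+1$. By Gaussian concentration,
\begin{equation}\label{eq:gauss}
\prod_{k=0}^\infty\gamma(r_kB)\ge\prod_{k=0}^\infty\left(1-e^{-(k+1)^2/2}\right)>\frac13.
\end{equation}

First we prove (\ref{thm:lower}.3). Let $K=\frac12B$, $T_k=r_kB$ and $s=\sqrt{d/20}$. Fix $x\in2T_{k+1}$, and let $z$ have the distribution $\gamma$ conditioned on $T_k$. Since $z$ has mean $o$, the mean of $|x+z|^2$ is at most $4r_{k+1}^2+r_k^2\le5r_{k+1}^2$. Jensen's inequality gives
\[
q_k\ge\gamma(r_kB)\exp\left(-\sqrt5\,2^{-k}s\,r_{k+1}\right).
\]
As $\sum_k2^{-k}r_{k+1}=2\sqrt d+6$, we obtain $q\ge\frac13e^{-d-3\sqrt d}$. Also,
\[
\frac{\vol(K)}{\vol(T_0/s)}=\left(\frac s{2(\sqrt d+1)}\right)^d\ge(4\sqrt5)^{-d}e^{-\sqrt d}.
\]
Now (\ref{eq:density}) gives (\ref{thm:lower}.3); note that $4\sqrt5\,e=24.31\ldots$

For a general body we use Pisier's theorem \cite{Pi} on regular $M$-positions. Let $N(P,Q)$ be the least number of translates of $Q$ that cover $P$. The theorem provides an absolute constant $C$ such that every $o$-symmetric convex body has a linear image $P$ with $\vol(P)=\kappa_d$ and
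\begin{equation}\label{eq:Pisier}
\max\{N(P,tB),\,N(B,tP),\,N(P^\circ,tB),\,N(B,tP^\circ)\}\le e^{Cd/t}\qquad(t\ge1),
\end{equation}
where $P^\circ$ is the polar body. Our statements are affine invariant, so we may assume that this holds for $P=K-K$. Then $P^\circ=\{u:w(u)\le1\}$. The Rogers--Shephard inequality \cite{RS} gives $\vol(K)\ge4^{-d}\kappa_d$.

Take $s=\sqrt d$ and $T_k=2^{k/2}r_kP^\circ$. By (\ref{eq:Pisier}), the ball $r_kB$ is covered by at most $\exp(Cd2^{-k/2})$ translates of $T_k$. By Anderson's inequality \cite{An}, no translate of $T_k$ has larger Gaussian measure than $T_k$ itself. Hence
\[
\gamma(T_k)\ge\gamma(r_kB)\exp\left(-Cd2^{-k/2}\right).
\]
For $x\in2T_{k+1}$ and $z\in T_k$ we have $w(x+z)\le4\cdot2^{k/2}r_{k+1}$, and therefore
\[
2^{-k}s\,w(x+z)\le4(k+3)2^{-k/2}d.
\]
Together with (\ref{eq:gauss}), this gives
\[
q\ge\frac13\exp\left(-d\sum_{k=0}^\infty(C+4k+12)2^{-k/2}\right)\ge c_1^d
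\]
with an absolute constant $c_1>0$. Furthermore, $T_0/s\subseteq2P^\circ$, and $\vol(2P^\circ)\le2^de^{Cd}\kappa_d$. Thus (\ref{eq:density}) implies (\ref{thm:lower}.1).

Finally, let $\mu$ be the counting measure on the set $A$ of translation vectors of a packing of $n$ translates of $K$. Since $K$ lies in a translate of $P$, the set $2P^\circ+K$ is covered by at most $e^{2Cd}$ translates of $3B$. Comparing volumes, we see that a translate of $T_0/s$ contains at most $12^de^{2Cd}$ points of $A$. So the family from Lemma~\ref{lem:iterate} has at least $c_1^d12^{-d}e^{-2Cd}n$ members, and (i) gives (\ref{thm:lower}.2).
\end{proof}

\section{On the largest density of successively separable ball packings}\label{s:upper}

Any saturated packing of congruent balls has density at least $2^{-d}$. The next theorem shows that successively separable packings are exponentially thinner than that.

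\begin{Theorem}\label{thm:upper}
As $d\to\infty$, we have $\delta_{cut}(B)\le4^{-d+o(d)}$. Consequently,
\[
\frac1{4\sqrt5\,e}\le\liminf_{d\to\infty}\delta_{cut}(B)^{1/d}\le\limsup_{d\to\infty}\delta_{cut}(B)^{1/d}\le\frac14.
\]
\end{Theorem}

\begin{proof}
As in Blichfeldt's method \cite{Bl}, we enlarge the balls and bound their overlap. We will be able to enlarge the radius from $\frac12$ to almost $2$, after trimming a few caps. Fix $1<r<2$ and $R\ge1$, and put $\varepsilon=(2-r)/2$.

\begin{Lemma}\label{lem:sequence}
There is an integer $m$, depending only on $r$, such that no Euclidean space contains vectors $v_1,\dots,v_m$ and unit vectors $u_1,\dots,u_m$ satisfying
\begin{equation}\label{eq:sequence}
|v_j|\le r,\qquad u_j\cdot v_j\le\varepsilon,\qquad u_j\cdot(v_j-v_k)\ge1\quad(j<k).
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sequence}]
Suppose that such vectors exist for every $m$. The entries of their Gram matrices are bounded, so a diagonal argument gives an infinite positive semidefinite limit matrix. Hence there are infinite sequences of vectors $v_j$ and unit vectors $u_j$ in a real Hilbert space satisfying (\ref{eq:sequence}). Passing to a subsequence, we may assume that $v_j\to v$ and $u_j\to u$ weakly, and that $u_j\cdot v_j\to a\le\varepsilon$.

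Letting first $k\to\infty$ and then $j\to\infty$ in (\ref{eq:sequence}), we get $u\cdot v\le a-1$. Therefore
\[
\lim_{j\to\infty}(u_j-2u)\cdot v_j=a-2u\cdot v\ge2-a\ge2-\varepsilon>r.
\]
But $|u_j-2u|^2=1-4u_j\cdot u+4|u|^2\to1$ and $|v_j|\le r$, so the limit is at most $r$. This is a contradiction.
\end{proof}

Let $X\subseteq RB$ be the set of centers of a successively separable packing of balls of unit diameter. We arrange $X$ in a tree of bounded depth. Each node of level $j$ will be a non-empty set $Y\subseteq X$, together with a point $p$ such that
\[
|x-p|^2\le R^2-j/4\qquad\text{for all }x\in Y.
\]
The root is $X$, with level $0$ and $p=o$.

If a node $Y$ has at least two points, split it into non-empty parts $Y_1$ and $Y'$, and choose a unit vector $u_1$ with $u_1\cdot(x-x')\ge1$ for $x\in Y_1$ and $x'\in Y'$. Interchanging the parts and reversing $u_1$ if necessary, we may assume that $u_1\cdot(x-p)\ge\frac12$ on $Y_1$. Then
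\[
\left|x-p-\tfrac12u_1\right|^2\le|x-p|^2-\tfrac14\qquad(x\in Y_1),
\]
so $Y_1$, with the point $p+\frac12u_1$, is a node of level $j+1$. Repeat this with $Y'$, keeping the same $p$, until one point is left. In this way $Y$ is partitioned into one point and children $Y_1,Y_2,\dots$ of level $j+1$. Each $Y_i$ carries a unit vector $u_i$ such that
\begin{equation}\label{eq:children}
u_i\cdot(x-x')\ge1\qquad(x\in Y_i,\ x'\in Y_k,\ i<k).
\end{equation}
No level exceeds $h=\lfloor4R^2\rfloor$.

For $x\in X$, let $U(x)$ be the set of vectors carried by the nodes containing $x$, other than the root. Then $|U(x)|\le h$. Define
\[
W(x)=\{y:\ |x-y|\le r\ \text{ and }\ u\cdot(x-y)\le\varepsilon\text{ for all }u\in U(x)\}.
\]
Each $u\in U(x)$ removes from $x+rB$ a cap contained in a ball of radius $\sqrt{r^2-\varepsilon^2}$. Hence $\vol(W(x))\ge\frac12\kappa_dr^d$ once $d$ is large in terms of $r$ and $R$.

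Fix $y$, and let $X_y=\{x\in X:y\in W(x)\}$. At most $m-1$ children of any node meet $X_y$. Otherwise, choosing a point $x_i\in X_y$ in each of $m$ children and putting $v_i=x_i-y$, we would contradict Lemma~\ref{lem:sequence} by (\ref{eq:children}). Nodes of level $h$ are single points. By downward induction, a node of level $j$ contains at most $m^{h-j}$ points of $X_y$. Thus the sets $W(x)$ cover no point more than $m^h$ times. They lie in $(R+r)B$, so
\begin{equation}\label{eq:local}
|X|\le2m^h\left(\frac{R+r}r\right)^d.
\end{equation}
Applying this to every ball of radius $R$ and averaging, we obtain
\[
\delta_{cut}(B)\le2m^h\left(\frac{R+r}{2Rr}\right)^d.
\]
Take $d$th roots and let $d\to\infty$, then $R\to\infty$, and finally $r\to2$. The lower bound in the theorem is (\ref{thm:lower}.3).
\end{proof}

\begin{Remark}
A maximal subset of $RB$ with pairwise distances at least $1$ has at least $R^d$ points. Comparing this with (\ref{eq:local}) shows that the constant in (\ref{thm:lower}.2) cannot exceed $\frac12$. So the exponential losses in both (\ref{thm:lower}.1) and (\ref{thm:lower}.2) are unavoidable.
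\end{Remark}

\section{On totally separable packings of congruent copies}\label{s:congruent}

We now consider infinite totally separable packings, as in the original problem of \cite{FeFe}.

\begin{Theorem}\label{thm:congruent}
\begin{enumerate}
\item[(\ref{thm:congruent}.1)] For every $d\ge10$ there is a centrally symmetric convex polytope $K$ in $\Eu^d$ whose congruent copies form a totally separable packing of density $\frac{10}9\delta_\square(K)$.
\item[(\ref{thm:congruent}.2)] For $d=2n$ there is an ellipsoid $E$ in $\Eu^d$ whose congruent copies form a totally separable packing of density at least
\[
\frac1{n+1}\left(\frac{11}{6\sqrt3}\right)^n\delta_\square(E),\qquad\text{where }\frac{11}{6\sqrt3}=1.058\ldots
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
The proof uses powers of the trihexagonal line arrangement. Its incircles form the well-known totally separable packing of incongruent circles with density $11\pi/(24\sqrt3)$; see \cite{FeFe,GFT} for that problem.
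\end{Remark}

\begin{proof}
Let $u_1,u_2,u_3$ be unit vectors in $\Eu^2$ with sum $o$, and draw the lines $u_i\cdot x\in\frac12+\Z$. The arrangement has a fundamental domain of area $2/\sqrt3$. Up to periods, it has one hexagonal cell $H=\{x:|u_i\cdot x|\le\frac12,\ i=1,2,3\}$ and two triangular cells. Each triangle has inradius $\frac16$ and contains a translate of $\frac13H$.

Consider the product of $n$ copies of this arrangement, which is a hyperplane arrangement in $\Eu^{2n}$. Up to periods, it has $\binom nj2^j$ cells with exactly $j$ triangular factors. Each of them contains a congruent copy of $K_j=H^{n-j}\times(\frac13H)^j$. Putting one copy in each such cell gives a totally separable packing.

The maximum in (\ref{eq:box}) is attained at extreme points of the unit ball of $w_K$. For a Cartesian product, each such point lies in one of the factor spaces. So $\vol(\square(\cdot))$ is multiplicative under products, and $\area(\square(H))=2/\sqrt3$. Hence $\vol(\square(K_j))=(2/\sqrt3)^n9^{-j}$, and our packing has density
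\[
\binom nj\left(\frac29\right)^j\delta_\square(K_j).
\]
The choice $n=5$, $j=1$ proves (\ref{thm:congruent}.1) for $d=10$. For $d>10$, take the product with the tiling of $\Eu^{d-10}$ by unit cubes.

The body $K_j$ contains an ellipsoid $E$ with $2(n-j)$ semiaxes equal to $\frac12$ and $2j$ semiaxes equal to $\frac16$. Its volume is $9^{-j}\kappa_d2^{-d}=9^{-j}\delta_\square(E)$. The corresponding packing of ellipsoids has density
\[
\binom nj\left(\frac29\right)^j\left(\frac{\sqrt3}2\right)^n\delta_\square(E).
\]
For some $j$ we have $\binom nj(2/9)^j\ge(11/9)^n/(n+1)$, which proves (\ref{thm:congruent}.2).
\end{proof}

\section{On translative packings separated by a generic multigrid}\label{s:grid}

We end with a class of infinite translative packings for which the planar density formula holds in every dimension. The number of separating directions is arbitrary.

\begin{Theorem}\label{thm:grid}
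Let $v_1,\dots,v_m\in\Eu^d$ be linearly independent over the rationals, and let $b_1,\dots,b_m$ be real numbers. Suppose that the hyperplanes $v_i\cdot x\in b_i+\Z$ miss the interiors of all members of a packing of translates of a convex body $K$, and that any two members are separated by one of them. Then the upper density of the packing is at most $\delta_\square(K)$. This bound is attained with $m=d$.
\end{Theorem}

\begin{proof}
If the $v_i$ do not span $\Eu^d$, then $O(R^{d-1})$ cells of the arrangement meet $RB$, and the density is zero. So assume that they span. Put $p_i=w_K(v_i)$; for a non-empty packing we have $0<p_i\le1$. For suitable $a_i$, all translation vectors lie in the set
\[
G=\{x:\ v_i\cdot x\in a_i+[0,1-p_i]+\Z\ \text{ for }i=1,\dots,m\}.
\]
This is a disjoint union of polytopes of bounded diameter, each containing at most one translation vector. We count these polytopes.

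Choose a vector $y$ outside the span of any $d-1$ of the $v_i$, and represent each polytope by a point at which $y\cdot x$ is minimal. By linear programming duality and Carath\'eodory's theorem, $d$ linearly independent constraints are tight at this point, and $y$ is a positive combination of their inner normals. Let $S$ be their set of indices. The signs in the expansion of $y$ in the basis $(v_i)_{i\in S}$ determine which end of each interval is attained. Thus the point lies in a fixed translate $\Lambda_S$ of the lattice $\{x:v_i\cdot x\in\Z\text{ for }i\in S\}$. By (\ref{eq:box}), the number of points of $\Lambda_S$ per unit volume is
\[
|\det(v_i)_{i\in S}|\le\frac1{\vol(\square(K))}\prod_{i\in S}p_i.
\]
By rational independence and Weyl's equidistribution theorem, the vectors $(v_j\cdot x)_{j\notin S}$, $x\in\Lambda_S$, are equidistributed modulo $1$. So the proportion of the points of $\Lambda_S$ lying in $G$ is $\prod_{j\notin S}(1-p_j)$. The upper density is therefore at most
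\[
\delta_\square(K)\sum_S\ \prod_{i\in S}p_i\prod_{j\notin S}(1-p_j).
\]
The same sum over all subsets of $\{1,\dots,m\}$ equals $1$, which proves the bound. The tiling by translates of $\square(K)$ gives equality.
\end{proof}

\section{Appendix}

We list three questions that our results leave open.

\begin{Problem}
Is $\delta_{sep}(K)=\delta_\square(K)$ for every convex body $K$ in every dimension? Is this true at least for balls?
\end{Problem}

\begin{Problem}
Find the smallest dimension in which Kert\'esz's theorem fails. For a cube of edge length $2$, is the largest number of balls of unit diameter in a totally separable packing equal to $d^{d/4+o(d)}$?
\end{Problem}

\begin{Problem}
Decide whether $\delta_{cut}(B)^{1/d}$ converges as $d\to\infty$, and if so, find the limit.
\end{Problem}

\end{document}
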